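\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{On the completeness of arbitrary curves on a Kerr-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring singularity is the only source of incompleteness of a maximally extended Kerr-(anti) de Sitter spacetime, for arbitrary curves and not only for geodesics. A curve of finite generalized affine length has an endpoint if and only if the modulus of the Weyl scalar $\Psi_2$ is integrable along it. This holds for all horizon configurations, degenerate ones included, and also for the Kerr metric. As a consequence we obtain an exact criterion for the incompleteness of a timelike, null or spacelike geodesic. We further show that an observer who leaves the spacetime with finite proper time and finite total acceleration converges to the ring, and that the observer's Carter constant $Q$ tends to zero. The proofs rest on a closed system of transport equations for the Killing-Yano tensor and the stationary Killing field.
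\end{abstract}

\maketitle

\section{Introduction}

In the presence of a cosmological constant $\Lambda$, the basic model of a rotating black hole is the family of metrics found by Carter \cite{Car1,Car2}, labelled by $\Lambda$, a mass $M$ and a rotation parameter $a$. For $\Lambda>0$ these spacetimes have up to four Killing horizons, of which two or three may coincide \cite{GH,LZ}. Their curvature diverges on the ring $\rho^2:=r^2+a^2\cos^2\vartheta=0$. A basic global question is whether, once all horizons have been crossed, the ring is the only place where the spacetime is incomplete.

So far this question has been studied through geodesics. For the Kerr metric the affirmative answer goes back to Carter \cite{Car3} and is developed in O'Neill's monograph \cite{Neil}. The geodesics ending at the Kerr ring are studied further in \cite{CMY}, and they enter Gunara's recent proof of $C^0$-inextendibility \cite{Gun}. For $\Lambda\ne0$ the geodesic equations were integrated in \cite{Hack}. Salazar and Zannias \cite{SZ} showed that the causal geodesics of Kerr-de Sitter which avoid the rotation axis are complete unless they hit the ring, and that those which hit it are equatorial. They left open the completeness of geodesics crossing the axis, the description of the captured geodesics and the visibility of the ring. They also postponed the details at the bifurcation spheres (see \cite{Zan}). Borthwick \cite{Bor} then constructed the maximal extensions, taking the completeness of principal null geodesics as the criterion of maximality.

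Even a full understanding of geodesics would not settle the question. Geroch \cite{Ger} constructed a geodesically complete spacetime which an observer with bounded acceleration leaves in finite proper time. The standard remedy is Schmidt's b-completeness \cite{Sch,HE}. Transport an orthonormal frame parallelly along a curve $\gamma$, and let $\|\cdot\|$ be the Euclidean norm of the components in this frame. The generalized affine length is $s=\int\|\dot\gamma\|$, and its finiteness does not depend on the initial frame. A curve is \emph{incomplete} if this length is finite and the curve has no endpoint. This notion covers incomplete geodesics of every causal character, as well as Geroch's observers. Since a general curve has no first integrals, separation of variables does not apply to it.

Let $\MM$ be a maximal extension with $M>0$, $a>0$ and $\Lambda>-3/a^2$. Curves are piecewise $C^1$ on compact parameter intervals, with nonvanishing tangent. We prove the following.\\

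1) \emph{A curve in $\MM$ of finite generalized affine length has an endpoint if and only if $\int\rho^{-3}ds<\infty$. In particular, $\liminf\rho=0$ along every incomplete curve.}\\

2) \emph{Along every incomplete geodesic $\rho\to0$. Such a geodesic is either equatorial, or spacelike with $Q=0$ and $l_z=aE$. Within these two classes, incompleteness is equivalent to an explicit positivity condition on the radial polynomial.}\\

3) \emph{Along every timelike $C^2$ curve without endpoint that has finite proper time and finite total acceleration, $\rho\to0$ and $Q\to0$.}\\

4) \emph{In 1) the lower limit cannot be replaced by a limit: there are incomplete curves along which $r$ is unbounded.}\\

Here $E$, $l_z$ and $Q$ are the energy, the angular momentum and the Carter constant of the tangent vector. The main result is 1). Since $|\Psi_2|=M/\rho^3$, it says that every singularity of $\MM$ is a scalar curvature singularity in the classification of \cite{ES}. We know of no earlier proof of 1) or 3), even for $\Lambda=0$. Result 2) answers the questions of \cite{SZ} listed above. Once 1) is available, it follows by adapting the classical analysis of the Kerr case \cite{Car3,Neil}.

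Section II describes the maximal extension, and section III derives the transport equations. Results 1), 2) and 3) are proved in sections IV, V and VI. Appendix I contains two computations, and Appendix II proves 4).

\section{The Kerr-(anti) de Sitter metric and its maximal extension}

Put $\lambda=\Lambda/3$, $I=1+\lambda a^2>0$ and $y=a\cos\vartheta$, so that $\rho^2=r^2+y^2$. In Boyer-Lindquist coordinates the metric is $g=g_1+g_2$, with
\begin{equation}
g_1=-\frac{\Delta}{\rho^2}\alpha^2+\frac{\rho^2}{\Delta}dr^2,\qquad
g_2=\frac{Y}{\rho^2}\beta^2+\frac{\rho^2}{Y}dy^2,
\label{g}
\end{equation}
\[
\alpha=\frac{dt-a\sin^2\vartheta\,d\varphi}{I},\quad
\beta=\frac{a\,dt-(r^2+a^2)d\varphi}{aI},\quad
\Delta=(r^2+a^2)(1-\lambda r^2)-2Mr,\quad
Y=(a^2-y^2)(1+\lambda y^2).
\]
We use the Killing fields $\xi=I\partial_t$ and $\eta=aI(a\partial_t+\partial_\varphi)$. They satisfy $\alpha(\xi)=\beta(\xi)=1$, $\alpha(\eta)=y^2$, $\beta(\eta)=-r^2$, and
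\begin{equation}
g(\xi,\xi)=-1+\lambda(a^2+r^2-y^2)+\frac{2Mr}{\rho^2},\qquad
g(\eta,\eta)=\frac{Yr^4-\Delta y^4}{\rho^2}.
\label{norms}
\end{equation}
As in \cite{SZ}, a Carter's block is a region where $t\in\mathbb R$, $(\vartheta,\varphi)\in S^2$ and $r$ ranges over a maximal interval free of roots of $\Delta$, with the set $\rho=0$ removed. The principal null directions are those of $r^2\xi+\eta\pm\Delta\partial_r$. They span a timelike plane $\Pi_1$ with metric $g_1$, whose orthogonal complement $\Pi_2$ has metric $g_2$.

The blocks are joined by two kinds of patches. On each of them $g$ is analytic, the axis included \cite{Car2,Neil,Bor}. For each kind we record two smooth null fields $L,N$ spanning $\Pi_1$.

The two \emph{Finkelstein patches} have coordinates defined by $dv=dt\pm I(r^2+a^2)dr/\Delta$ and $d\varphi_\pm=d\varphi\pm Ia\,dr/\Delta$, with $(v,r)\in\mathbb R^2$. With $\alpha_\pm=(dv-a\sin^2\vartheta\,d\varphi_\pm)/I$ one has $g_1=-\Delta\rho^{-2}\alpha_\pm^2\pm2\alpha_\pm dr$. In these coordinates
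\begin{equation}
L=\partial_r,\qquad N=r^2\xi+\eta\pm\tfrac12\Delta\,\partial_r,\qquad g(L,N)=\pm\rho^2 .
\label{fink}
\end{equation}
The translations of $v$ are isometries.

A \emph{Kruskal patch} belongs to a simple root $r_i$ of $\Delta$. Let $J_i$ be the largest interval around $r_i$ containing no other root, and put
\[
\kappa_i=\frac{\Delta'(r_i)}{2I(r_i^2+a^2)},\qquad \Omega_i=\frac{a}{r_i^2+a^2}.
\]
Choose a primitive $r_*$ of $I(r^2+a^2)/\Delta$ such that $G(r)=\operatorname{sgn}(r-r_i)e^{2\kappa_ir_*}$ is analytic on $J_i$. Then $G'>0$. The coordinates are $U$, $V$, $\vartheta$ and $\varphi-\Omega_it$, where $|V|=e^{\kappa_i(t+r_*)}$ and $UV=G(r)$, and $(U,V)$ ranges over all pairs with $UV\in G(J_i)$. Rescaling the principal null vectors gives
\begin{equation}
L=\partial_V+Ub\,\partial_\varphi,\quad N=\partial_U-Vb\,\partial_\varphi,\quad
b=\frac{\Omega_i(r_i^2-r^2)}{2\kappa_i(r^2+a^2)G},\quad
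g(L,N)=\frac{\rho^2\Delta}{2\kappa_i^2I^2(r^2+a^2)^2G}.
\label{krus}
\end{equation}
Both $b$ and $g(L,N)$ are analytic across $r_i$. The boosts $(U,V)\mapsto(U/c,cV)$ with $c>0$ are isometries, and they map $L$ to $cL$ and $N$ to $N/c$. The set $U=V=0$ is the bifurcation sphere.\\

By a \emph{maximal extension} $\MM$ we mean any connected Hausdorff spacetime covered by copies of these patches in such a way that:

(i) any two blocks are disjoint or equal, and equal blocks carry the same Boyer-Lindquist coordinates up to translations of $t$ and $\varphi$;\footnote{One may also allow $(t,\varphi)\mapsto(-t,-\varphi)$. This changes $\xi$, $\eta$ and the two-forms below by a common sign, which can be fixed continuously along any curve.}

(ii) every block lies in a Finkelstein patch of each sign, and in a Kruskal patch for each simple root that bounds it.\\

The standard extensions are built in this way; see \cite{Car3,Neil} for $\Lambda=0$ and \cite{Bor} for $\Lambda>0$. For $\Lambda<0$ the function $\Delta$ is convex, and the gluing pattern is that of Kerr.

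Each half $V>0$, $V<0$, $U>0$ or $U<0$ of a Kruskal patch is isometric to the part $r\in J_i$ of a Finkelstein patch. Two isometric embeddings of such a region that agree on a block agree everywhere. Hence (ii) carries over from the blocks to the horizons. Since $dr(N)=0$ on the horizons of a Finkelstein patch, we obtain the only global properties that we need:\\

(P1) If $dr\neq0$ on a principal null direction at $p$, then $p$ lies in a Finkelstein patch whose field $L$ has this direction.

(P2) If $r_i$ is a simple root and $r(p)\in J_i$, then $p$ lies in a Kruskal patch of $r_i$.\\

Note also that the one-form $dr$ vanishes only on the bifurcation spheres.

\section{Transport equations and first integrals}

We identify vectors and one-forms by means of $g$. The unit area forms of $\Pi_1$ and $\Pi_2$ are $\omega_1=dr\wedge\alpha$ and $\omega_2=dy\wedge\beta$. On each patch, up to fixed signs, $\omega_1$ equals $L\wedge N/g(L,N)$ and $\omega_2$ is its Hodge dual. So both are smooth on $\MM$. If $\xi_1,\xi_2$ are the components of $\xi$ in $\Pi_1,\Pi_2$, then
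\begin{equation}
dr=-\omega_1(\xi,\cdot),\qquad dy=-\omega_2(\xi,\cdot),\qquad
\xi_1=-\omega_1(\nabla r,\cdot),\qquad g(\nabla r,\nabla r)=\Delta/\rho^2 .
\label{alg}
\end{equation}
Define
\[
z=r+iy,\qquad Z=z(\omega_1+i\omega_2)=h+ik,\qquad h=r\omega_1-y\omega_2,\qquad k=y\omega_1+r\omega_2 .
\]
The form $k$ is the Killing-Yano tensor, and its dual $h$ is the principal tensor. For every vector $X$,
\begin{equation}
\nabla_Xh=\xi\wedge X,\qquad
\nabla_X\xi=\operatorname{Re}\Big[\Big(\lambda-\frac{M}{z^3}\Big)Z\Big](X,\cdot).
\label{transport}
\end{equation}
The first equation is the well known closed conformal Killing-Yano equation for the metric (\ref{g}); see \cite{FKK}, where $h$ has the opposite sign. Its dual implies $(\nabla_Xk)(X,\cdot)=0$. The second equation is checked in Appendix I. It expresses the alignment of $\nabla\xi$ with the Weyl tensor that underlies the characterizations of Mars and Senovilla \cite{Mars,MS}. In Appendix I we also obtain
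\begin{equation}
\nabla dr=\Big(\frac{\Delta'}{2\rho^2}-\frac{r\Delta}{\rho^4}\Big)g_1+\frac{r\Delta}{\rho^4}\,g_2
+\frac{2r}{\rho^2}\,\xi_1\odot\xi_2-\frac{2y}{\rho^2}\,dr\odot dy,
\label{hess}
\end{equation}
where $\odot$ is the symmetrized tensor product. By continuity, all these identities hold on the whole of $\MM$.

Prolonging conformal Killing forms to closed systems is standard \cite{Sem}. The tensor $k$ was used by Marck \cite{Marck} to construct parallel frames along geodesics, and symmetries were used to prove geodesic completeness in \cite{RS}. The feature of (\ref{transport}) that we exploit is that, away from the ring, it is a linear system with bounded coefficients along \emph{any} curve.\\

All frames below are orthonormal. For a two-form we put $\|h\|^2=\sum_{\mu<\nu}h_{\mu\nu}^2$. Let $\mathbf x,\mathbf j\in\mathbb R^3$ be the electric parts of $h$ and $k$ in a frame $(e_\mu)$. Up to signs, they are also the magnetic parts of $k$ and $h$. The two invariants of $h$ give
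\begin{equation}
z^2=(\mathbf x+i\mathbf j)\cdot(\mathbf x+i\mathbf j),\qquad
\rho^2\le|\mathbf x|^2+|\mathbf j|^2=\|h\|^2=\|k\|^2 .
\label{zsq}
\end{equation}
If the null vectors $L,N$ span $\Pi_1$, then $g_1=2L\odot N/g(L,N)$. A null vector satisfies $\|L\|=\sqrt2\,|g(L,e_0)|$, and therefore
\begin{equation}
\|L\|\,\|N\|=|g_1(e_0,e_0)|\,|g(L,N)| .
\label{LN}
\end{equation}

Finally, to any tangent vector $X$ we attach the numbers
\[
m^2=-g(X,X),\qquad \EE=-g(X,\xi)=IE,\qquad \LL=-g(X,\eta)=aI(aE-l_z),
\]
\[
K=g\big(k(X,\cdot),k(X,\cdot)\big)=r^2g_2(X,X)-y^2g_1(X,X),\qquad Q=K-\LL^2/a^2 .
\]
Here $m^2$ may have either sign, and $K$ is the constant $l^2$ of \cite{SZ}. All of them are constant along geodesics. Solving for $g_1(X,X)$ and $g_2(X,X)$ and using (\ref{g}) gives Carter's equations
\begin{align}
\rho^4dr(X)^2&=R(r):=(\EE r^2+\LL)^2-\Delta\,(K+m^2r^2),\label{R}\\
\rho^4dy(X)^2&=S(y):=Y(K-m^2y^2)-(\LL-\EE y^2)^2 .\label{S}
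\end{align}
They hold for every tangent vector of $\MM$. Note that $S(0)=-R(0)=a^2Q$.

\section{On the completeness of curves away from the ring}

We now prove result 1). Let $\gamma:[0,s_*)\to\MM$, with $s_*<\infty$, be parametrized by generalized affine length. Norms refer to the parallel frame $(e_\mu)$ along $\gamma$, and $C$ denotes constants independent of $s$. If $\gamma$ has an endpoint, then $\rho$ is bounded away from zero and $\int\rho^{-3}ds$ is finite. Assume conversely that this integral is finite. We show that, along a sequence $s_n\to s_*$, isometries of the patches bring the parallel frames into a fixed compact set. This will force $\gamma$ to converge.\\

\emph{Bounds in the parallel frame.} Covariant derivatives along $\gamma$ are ordinary derivatives of the frame components. So (\ref{transport}) gives
\begin{equation}
\Big\|\frac{dh}{ds}\Big\|\le\|\xi\|,\qquad
\Big\|\frac{d\xi}{ds}\Big\|\le2\Big(|\lambda|+\frac{M}{\rho^3}\Big)\|h\| .
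\label{gron}
\end{equation}
By Gronwall's inequality $\|h\|$ and $\|\xi\|$ are bounded. The components of $h$ are then Lipschitz in $s$, and by (\ref{zsq}) so is $z^2$.

If $z^2$ tended to zero, we would have $\rho^2\le C(s_*-s)$, and $\rho^{-3}$ would not be integrable. Hence $z^2$ has a nonzero limit. As $z$ is continuous, it converges too. Thus $\rho$ is bounded above and away from zero, and $r$ has a finite limit $r_\infty$.

It follows that $\omega_1+i\omega_2=Z/z$ has bounded components. The same holds for $g_1$ and $g_2$, which are quadratic in $\omega_1$ and $\omega_2$, and by (\ref{alg}) for $dr$, $dy$, $\xi_1$ and $\xi_2$. Moreover
\begin{equation}
\|\xi_1\|\le C\|dr\|,\qquad |\Delta|\le C\|dr\|^2 .
\label{small}
\end{equation}

\emph{Degenerate horizons.} We claim that $\|dr\|\to0$ is possible only if $r_\infty$ is a simple root of $\Delta$. By (\ref{small}) it must be a root. Suppose that it is a multiple root. Then near $r_\infty$ we have $|\Delta'|\le C|\Delta|^{1/2}\le C\|dr\|$. Every term of (\ref{hess}) is therefore bounded by $C\|dr\|$ on some interval $[s_0,s_*)$, and so
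\[
\|dr\|(s)\ge e^{-C(s-s_0)}\|dr\|(s_0).
\]
For $s_0$ close to $s_*$, the value $r(s_0)$ is not a simple root. So $\gamma(s_0)$ is not on a bifurcation sphere, and $\|dr\|(s_0)>0$. This proves the claim, and two cases remain.\\

\emph{First case: $\|dr\|\ge\delta>0$ along a sequence $s_n\to s_*$.} At $\gamma(s_n)$ let $\hat L,\hat N$ be null vectors spanning $\Pi_1$, with $\|\hat L\|=\|\hat N\|=1$. By (\ref{LN}), $|g(\hat L,\hat N)|\ge1/C$. Since $\nabla r\in\Pi_1$,
\[
\nabla r=\frac{dr(\hat N)\hat L+dr(\hat L)\hat N}{g(\hat L,\hat N)} .
\]
After exchanging the two vectors if necessary, $|dr(\hat L)|\ge\delta/(2C)$. By (P1) the point lies in a Finkelstein patch with $L=\hat L/dr(\hat L)$. Thus $\|L\|$ is bounded above. It is also bounded away from zero, because $1=dr(L)\le\|dr\|\,\|L\|$. By (\ref{fink}) and (\ref{LN}), $\|N\|$ is bounded.

We translate the coordinate $v$ of this patch so that $\gamma(s_n)$ has $v=0$. Passing to a subsequence, we may assume that all the patches have the same sign. The points $\gamma(s_n)$ are then represented in a fixed compact subset of one model patch, with $\|L\|$ and $\|N\|$ bounded.\\

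\emph{Second case: $\|dr\|\to0$ and $r_\infty=r_i$ is a simple root.} Take any sequence $s_n\to s_*$. By (P2), for large $n$ the point $\gamma(s_n)$ lies in a Kruskal patch of $r_i$. We boost the coordinates of this patch so that $\|L\|=\|N\|$ at $\gamma(s_n)$. By (\ref{krus}) and (\ref{LN}), these norms are bounded. Differentiating $UV=G(r)$ along $L$ and $N$ gives
\[
U=G'(r)\,dr(L),\qquad V=G'(r)\,dr(N).
\]
Hence $U,V\to0$ along the sequence. Again the points are represented in a fixed compact subset of one model patch, with $\|L\|$ and $\|N\|$ bounded.\\

\emph{Existence of the endpoint.} On the model patch one of the smooth fields $L\pm N$ is timelike. In both cases its scalar product with $e_0(s_n)$ is bounded. This confines $e_0(s_n)$, and with it the whole frame, to a compact set. So the frames at $\gamma(s_n)$ are represented in a compact subset $\mathcal C$ of the orthonormal frame bundle of the model patch.

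Equip this bundle with Schmidt's Riemannian metric \cite{Sch}, the sum of the squares of the components of the solder and connection forms. It is preserved by isometries, and the length of a curve of parallel frames is the generalized affine length of its projection. Choose $\epsilon>0$ so that the closed $\epsilon$-neighborhood of $\mathcal C$ is compact, and then choose $n$ with $s_*-s_n<\epsilon$.

The $n$-th patch identifies this neighborhood with a compact, hence closed, subset of the frame bundle of $\MM$. The curve of parallel frames over $[s_n,s_*)$ starts in $\mathcal C$ and has length less than $\epsilon$, so it cannot leave this subset. A curve of finite length in a compact subset of a Riemannian manifold converges. Hence $\gamma$ has an endpoint, and result 1) is proved.\\

The argument makes no distinction between points on and off the axis. In particular, a geodesic that stays away from the ring is complete, even if it crosses the axis, passes through a bifurcation sphere or lies in a horizon.

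\section{Geodesics that reach the ring}

The precise form of result 2) is the following.\\

\emph{A nonconstant maximal geodesic through a point with $r=r_0$ is incomplete if and only if both of these conditions hold:}

\emph{a) it lies in the equatorial plane, or it is spacelike with $K=\LL=0$;}

\emph{b) either $r_0=0$, or $R>0$ strictly between $0$ and $r_0$ and $r_0$ is not a multiple root of $R$.}

\emph{In that event $Q=0$, and $\rho\to0$ at every incomplete end.}\\

Let $s$ be an affine parameter, and let $\sigma$ be Mino time \cite{Mino}, defined by $ds=\rho^2d\sigma$. Then
\begin{equation}
r_\sigma^2=R(r),\qquad r_{\sigma\sigma}=\tfrac12R'(r),\qquad
y_\sigma^2=S(y),\qquad y_{\sigma\sigma}=\tfrac12S'(y).
\label{mino}
\end{equation}
The second order equations follow by differentiation for tangent vectors with $dr(X)\,dy(X)\neq0$. Such vectors are dense in $T\MM$ and both sides are continuous there, so the equations hold for all geodesics.

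Suppose that the geodesic is incomplete as $s\uparrow s_*$. By result 1), $(r,y)\to(0,0)$ along a sequence. Hence $R(0)\ge0$ and $S(0)\ge0$, which forces $Q=0$. As $S$ is even, $y=0$ is then an equilibrium of (\ref{mino}).

If $r_0\ne0$, the function $r$ takes all values between $r_0$ and $0$, so $R\ge0$ there. A zero of $R$ inside this interval would be multiple. A multiple root is an equilibrium, which a nonconstant solution never meets. This proves b). It also shows that $r\to0$, because the motion towards $0$ has no turning point.

If $y\equiv0$, then a) holds and $\rho\to0$. Suppose that $y\not\equiv0$. The equilibrium $y=0$ cannot be reached in finite Mino time, so $\sigma\to\infty$. Now $\int^\infty y^2d\sigma\le\int^\infty\rho^2d\sigma<\infty$ and $y_\sigma$ is bounded, so $y\to0$. Since $r\to0$ as $\sigma\to\infty$, we must have $0=R'(0)=2MK$. Therefore $K=\LL=0$, and
\begin{equation}
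R=r^2(\EE^2r^2-m^2\Delta),\qquad S=-y^2(m^2Y+\EE^2y^2).
\label{K0}
\end{equation}
As $y$ is not constant, $S$ is positive somewhere in $|y|\le a$. Hence $m^2<0$, which proves a).\\

Conversely, assume a) and b). An equatorial geodesic has $S(0)=0$, so $Q=0$ and
\begin{equation}
R=\EE^2r^4+2\EE\LL r^2+\frac{\LL^2}{a^2}\big[2Mr-(1-\lambda a^2)r^2+\lambda r^4\big]-m^2r^2\Delta .
\label{Req}
\end{equation}
By b), in one of the two directions $r$ moves monotonically towards $0$. The affine length in this direction is at most $|\int_0^{r_0}r^2R^{-1/2}dr|$. The order of the zero of $R$ at $r=0$ is one if $\LL\neq0$, two if $\LL=0\ne m^2$, and four if $\LL=m^2=0$. In each case the integral is finite.

For a spacelike geodesic with $K=\LL=0$, normalize $m^2=-1$ in (\ref{K0}). The polynomial $Y-\EE^2y^2$ has degree at most two in $y^2$. It has exactly one zero with $0<y^2\le a^2$, and this zero is simple. So $y$ either vanishes identically or moves towards $0$ after at most one turning point. By b), $r$ either vanishes identically or moves towards $0$ in one direction. Near the origin $R\sim a^2r^2$ and $S\sim a^2y^2$. Both functions therefore decay exponentially in $\sigma$, and $\int\rho^2d\sigma$ is finite. This completes the proof.\\

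We can now answer the remaining questions of \cite{SZ} mentioned in the introduction. On an interval $0<r\le r_0$, formula (\ref{Req}) gives
\begin{equation}
R\ge\EE^2r^4+(2\EE\LL-C)r^2+\frac{2M\LL^2}{a^2}\,r,
\label{Rlow}
\end{equation}
where $C$ depends on $r_0$ and on bounds for $|\LL|$ and $|m^2|$, but not on $\EE$. The condition that $R/r$ be positive on $[0,r_0]$ is open in $(E,l_z,m^2)$, and it holds when $\EE\LL$ is large with $\LL$ and $m^2$ fixed. So the constants of the equatorial geodesics captured from any $r_0>0$ contain a nonempty open set.

The criterion applies to both ends of a geodesic, so no geodesic with $Q\neq0$ emerges from the ring. Light from the ring reaches only the equatorial plane. In the block containing the ring it reaches every equatorial point, along a principal null geodesic.

\section{Accelerated observers}

We turn to result 3). Let $\gamma:[0,T)\to\MM$, with $T<\infty$, be a timelike $C^2$ curve without endpoint. Denote its proper time by $\tau$, its velocity by $u$ and its acceleration by $A$, and assume that
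\[
\int_0^T|A|\,d\tau<\infty .
\]
This covers bounded acceleration, as well as rockets with a finite ratio of fuel to payload \cite{CGL}. The quantities $\EE,\LL,K,Q$ of the vector $u$ are now functions of $\tau$.

In a parallel frame $\|du/d\tau\|\le|A|\,\|u\|$, so the components of $u$ converge. We choose the frame so that they converge to those of $e_0$. Proper time is then comparable to generalized affine length, and result 1) gives $\liminf\rho=0$.

We have to exclude an observer who approaches the ring and retreats infinitely often. For a Killing field $\zeta$ one has
\begin{equation}
\Big|\frac{d}{d\tau}g(u,\zeta)\Big|=|g(A,\zeta)|\le|A|\sqrt{g(u,\zeta)^2+g(\zeta,\zeta)} .
\label{kill}
\end{equation}
Since $g(\xi,\xi)$ is unbounded near the ring, this gives no bound on the energy, and so none on the speed of such a retreat. We use a convexity argument instead.

The vectors $x=h(u,\cdot)$ and $j=k(u,\cdot)$ are orthogonal to $u$, and
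\begin{equation}
|j|^2=K,\qquad |x|^2=K+r^2-y^2 .
\label{xj}
\end{equation}
At late times $\|h\|^2$ and $|x|^2+|j|^2$ agree up to a factor of two. Also $\nabla_uj=k(A,\cdot)$, and therefore
\begin{equation}
|dK/d\tau|\le C|A|\,\|h\|^2 .
\label{dK}
\end{equation}

\emph{Excursions from the ring.} Fix $\delta>0$. An excursion is an interval $[\tau_1,\tau_2]$ on which $\rho\ge\delta$, with equality at both ends. Let $D=\tau_2-\tau_1$, and let $H$ be the maximum of $\|h\|$ on the interval. We write $o(1)$ for quantities that tend to zero as $\tau_1\to T$, uniformly over excursions. In particular $D=o(1)$.

On an excursion, (\ref{gron}) gives $\|\xi(\tau)-\xi(\tau_1)\|\le C_\delta HD$ for the frame components. Integrating $dh/d\tau=\xi\wedge u$, we find
\begin{equation}
h(\tau)=h(\tau_1)+(\tau-\tau_1)\,\xi(\tau_1)\wedge e_0+o(1)\big(D\|\xi(\tau_1)\|+H\big).
\label{aff}
\end{equation}
We have $\|\xi\|^2=2\|\xi\wedge e_0\|^2-g(\xi,\xi)$, and by (\ref{norms}) $g(\xi,\xi)$ is bounded on $\rho=\delta$. Evaluating (\ref{aff}) at $\tau_2$ therefore gives
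\[
D\|\xi(\tau_1)\|\le2\sqrt2\,H+o(1)\big(D\|\xi(\tau_1)\|+H+1\big).
\]
So $D\|\xi(\tau_1)\|\le4H+1$ for late excursions. By (\ref{aff}), $h$ then differs from an affine function by $o(1)(H+1)$, and hence
\begin{equation}
h(\tau)=\frac{\tau_2-\tau}{D}\,h(\tau_1)+\frac{\tau-\tau_1}{D}\,h(\tau_2)+o(1)(H+1).
\label{chord}
\end{equation}
In particular, for late excursions,
\begin{equation}
H\le2\max\{\|h(\tau_1)\|,\|h(\tau_2)\|\}+1 .
\label{H}
\end{equation}

\emph{Convergence of $K$.} Take late times $\tau_0<\tau'$ at which $\rho<\delta$, and let $K_*$ be the maximum of $K$ on $[\tau_0,\tau']$. At the times of this interval where $\rho\le\delta$, (\ref{xj}) gives $\|h\|^2\le C(K_*+1)$. Every other time of the interval belongs to an excursion contained in it. By (\ref{H}), the same bound holds there with a larger constant, independent of $\tau_0$ and $\tau'$. Then (\ref{dK}) yields
\[
K_*\le K(\tau_0)+C(K_*+1)\int_{\tau_0}^T|A|\,d\tau .
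\]
Choose $\tau_0$ so late that $C\int_{\tau_0}^T|A|\,d\tau\le\frac12$. Then $K_*\le2K(\tau_0)+1$. Since $\tau'$ may be taken arbitrarily close to $T$, both $K$ and $\|h\|$ are bounded. By (\ref{dK}), $K$ converges.\\

\emph{Convergence to the ring.} Suppose that $\limsup\rho>2\delta$ for some $\delta>0$. Then there are arbitrarily late excursions containing a time $\tau_*$ with $\rho(\tau_*)\ge2\delta$.

By (\ref{S}), $\rho^4(dy/d\tau)^2\le YK$. So $dy/d\tau$ is uniformly bounded on the excursions, and
\[
y(\tau_*)^2\le\delta^2+o(1).
\]
As $h$ is bounded, $|x|=\|h(e_0,\cdot)\|+o(1)$. By (\ref{chord}) and the convexity of the norm,
\[
|x(\tau_*)|^2\le\max\{|x(\tau_1)|^2,|x(\tau_2)|^2\}+o(1).
\]
With (\ref{xj}) and the convergence of $K$, this gives $r(\tau_*)^2-y(\tau_*)^2\le\delta^2+o(1)$. Altogether $\rho(\tau_*)^2\le3\delta^2+o(1)$, which contradicts $\rho(\tau_*)\ge2\delta$. Hence $\rho\to0$.\\

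\emph{The limit of $Q$.} By (\ref{norms}), $g(\eta,\eta)$ is now bounded. So (\ref{kill}) and Gronwall's inequality show that $\LL$ converges. Thus $Q=K-\LL^2/a^2$ has a limit $Q_\infty$.

We claim that $\liminf|\EE|\rho^2=0$. Otherwise $|\EE|\ge c/\rho^2$ at late times for some $c>0$, while $g(\xi,\xi)\le C/\rho$. Then (\ref{kill}) gives $|d\EE/d\tau|\le2|A|\,|\EE|$ at late times. So $\EE$ is bounded, which contradicts $|\EE|\ge c/\rho^2$.

Along a sequence with $\EE\rho^2\to0$, the nonnegative quantities (\ref{R}) and (\ref{S}) tend to $-a^2Q_\infty$ and $a^2Q_\infty$. Hence $Q_\infty=0$, and result 3) is proved.

\section{Discussion}

The completeness theorem of \cite{SZ} concerns causal geodesics off the axis. We have shown that its conclusion persists for every curve: whatever its causal character or acceleration, an incomplete curve comes arbitrarily close to the ring. A curve of finite length that keeps away from the ring cannot escape to infinity, run down the throat of a degenerate horizon, or traverse infinitely many blocks. For observers with finite total acceleration, the condition $Q=0$ that governs geodesic capture survives as a limit.

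The method is not confined to vacuum. An electric charge $e$ adds $e^2$ to $\Delta$. This leaves (\ref{hess}) and the first equation in (\ref{transport}) unchanged, and adds $e^2/(z^3\bar z)$ to the coefficient $\lambda-M/z^3$ in the second. Section IV then proves result 1) for the Kerr-Newman-(anti) de Sitter family, with $\rho^{-4}$ in place of $\rho^{-3}$.

We have not determined the structure of the b-boundary that the ring produces. In the Schwarzschild and Friedmann spacetimes the b-completion is known to be highly degenerate \cite{Bos,Joh}, and the curves of Appendix II suggest a similar behavior here. Whether the b-boundary of $\MM$ reduces to a single point remains open.

\section{Appendix I}

Here we verify (\ref{hess}) and the second equation in (\ref{transport}). It suffices to work in a block, off the axis. With $\chi=(t-a\varphi)/I$ and $\psi=\varphi/(aI)$ we have
\[
\alpha=d\chi+y^2d\psi,\qquad \beta=d\chi-r^2d\psi,\qquad \alpha-\beta=\rho^2d\psi,\qquad
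\xi_1=-\frac{\Delta}{\rho^2}\alpha,\qquad \xi_2=\frac{Y}{\rho^2}\beta .
\]
Inserting the polynomials $\Delta$ and $Y$, the one-form $\xi$ becomes
\[
\xi=-(1-\lambda a^2)d\chi-a^2d\psi+\lambda\big[(r^2-y^2)d\chi+r^2y^2d\psi\big]+\frac{2Mr}{\rho^2}\alpha .
\]
The exterior derivative of the square bracket is $2h$. From $d\alpha=2y\rho^{-2}dy\wedge(\alpha-\beta)$ we get
\[
d\Big(\frac{r\alpha}{\rho^2}\Big)=-\frac{(r^2-y^2)\omega_1+2ry\,\omega_2}{\rho^4}=-\operatorname{Re}\frac{Z}{z^3}.
\]
Thus $\frac12d\xi=\operatorname{Re}[(\lambda-Mz^{-3})Z]$. A Killing field satisfies $\nabla_X\xi=\frac12d\xi(X,\cdot)$, which gives the second equation in (\ref{transport}).

For (\ref{hess}) we use $(\nabla dr)_{\mu\nu}=-\Gamma^r_{\mu\nu}$. In the $(r,y)$ directions,
\[
-\Gamma^r_{rr}=\tfrac12\,\partial_r\Big(\frac{\Delta}{\rho^2}\Big)g_{rr},\qquad
-\Gamma^r_{ry}=-\frac{y}{\rho^2},\qquad
-\Gamma^r_{yy}=\frac{r\Delta}{\rho^4}\,g_{yy}.
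\]
The components that mix $(r,y)$ with $(\chi,\psi)$ vanish. In the $(\chi,\psi)$ directions we have $\partial_r\alpha=0$ and $\partial_r\beta=-2r\rho^{-2}(\alpha-\beta)$, so $\nabla dr$ equals
\[
\frac{\Delta}{2\rho^2}\,\partial_r\Big(-\frac{\Delta}{\rho^2}\alpha^2+\frac{Y}{\rho^2}\beta^2\Big)
=-\tfrac12\,\partial_r\Big(\frac{\Delta}{\rho^2}\Big)\frac{\Delta}{\rho^2}\alpha^2
+\frac{r\Delta}{\rho^4}\frac{Y}{\rho^2}\beta^2-\frac{2r\Delta Y}{\rho^6}\,\alpha\odot\beta .
\]
These terms add up to (\ref{hess}).

\section{Appendix II}

Here we prove result 4). By section V there is a unit timelike equatorial geodesic $\gamma_0$ that ends at the ring from the side $r>0$, with constants $\EE_0$ and $\LL_0>0$. Let $u$ be its velocity, and use a parallel frame with $e_0=u$. The part of $\xi$ orthogonal to $u$ is $p=\xi-\EE_0u$. By (\ref{norms}), $|p|^2=\EE_0^2+g(\xi,\xi)\to\infty$ as the ring is approached.

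At points of $\gamma_0$ near the ring, consider the vector
\[
X=u-\frac{p}{2|p|}.
\]
It is tangent to the equatorial plane, with $\|X\|=\sqrt5/2$ and $m^2=3/4$. Its other constants satisfy
\[
\EE=\EE_0+\tfrac12|p|\to\infty,\qquad |\LL-\LL_0|\le\tfrac12\sqrt{\LL_0^2+a^2r^2}.
\]
So $\LL$ stays in a compact subset of $(0,\infty)$. By (\ref{Rlow}) we can choose successive points $q_n$ of $\gamma_0$, tending to the ring, at which the vector $X$ has $\EE\ge n2^n$ and $R\ge\EE^2r^4$ on $0<r\le n$.

The geodesic from $q_n$ with velocity $\pm X$, the sign being chosen so that $r$ increases, satisfies $dr/ds\ge\EE$ as long as $r\le n$. By result 1) it can be continued until $r=n$. It gets there within affine parameter $2^{-n}$.

Now follow $\gamma_0$, and at each $q_n$ run along this geodesic to $r=n$ and back along the same path. Each detour returns the parallel frame to itself and adds at most $\sqrt5\,2^{-n}$ to the generalized affine length. The resulting piecewise smooth curve has finite length and no endpoint. Along it $\liminf\rho=0$ and $\limsup r=\infty$.

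\begin{thebibliography}{99}
\bibitem{Car1} B. Carter, Commun. Math. Phys. {\bf 10}, 280 (1968).
\bibitem{Car2} B. Carter, in {\it Black Holes}, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973).
\bibitem{GH} G. W. Gibbons and S. W. Hawking, Phys. Rev. D {\bf 15}, 2738 (1977).
\bibitem{LZ} K. Lake and T. Zannias, {\it On the global structure of Kerr-de Sitter spacetimes}, arXiv:1507.08984.
\bibitem{Car3} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968).
\bibitem{Neil} B. O'Neill, {\it The Geometry of Kerr Black Holes} (A K Peters, 1995).
\bibitem{CMY} P. T. Chru\'sciel, M. Maliborski and N. Yunes, {\it The structure of the singular ring in Kerr-like metrics}, arXiv:1912.06020.
\bibitem{Gun} B. E. Gunara, {\it The $C^0$-inextendibility of Kerr spacetimes}, arXiv:2610.35012.
\bibitem{Hack} E. Hackmann, C. L\"ammerzahl, V. Kagramanova and J. Kunz, Phys. Rev. D {\bf 81}, 044020 (2010), arXiv:1009.6117.
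\bibitem{SZ} J. F. Salazar and T. Zannias, {\it On the behavior of causal geodesics on a Kerr-de Sitter spacetime}, arXiv:1705.00080.
\bibitem{Zan} T. Zannias, {\it On causality violation on a Kerr-de Sitter spacetime}, arXiv:1711.01313.
\bibitem{Bor} J. Borthwick, {\it Maximal Kerr-de Sitter spacetimes}, Class. Quantum Grav. {\bf 35}, 215006 (2018), arXiv:1805.00243.
\bibitem{Ger} R. Geroch, Ann. Phys. (N.Y.) {\bf 48}, 526 (1968).
\bibitem{Sch} B. G. Schmidt, Gen. Relativ. Gravit. {\bf 1}, 269 (1971).
\bibitem{HE} S. W. Hawking and G. F. R. Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973), chapter 8.
\bibitem{ES} G. F. R. Ellis and B. G. Schmidt, Gen. Relativ. Gravit. {\bf 8}, 915 (1977).
\bibitem{FKK} V. P. Frolov, P. Krtou\v{s} and D. Kubiz\v{n}\'ak, Living Rev. Relativ. {\bf 20}, 6 (2017), arXiv:1705.05482.
\bibitem{Mars} M. Mars, Class. Quantum Grav. {\bf 16}, 2507 (1999).
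\bibitem{MS} M. Mars and J. M. M. Senovilla, Ann. Henri Poincar\'e {\bf 16}, 1509 (2015).
\bibitem{Sem} U. Semmelmann, Math. Z. {\bf 245}, 503 (2003).
\bibitem{Marck} J.-A. Marck, Proc. R. Soc. Lond. A {\bf 385}, 431 (1983).
\bibitem{RS} A. Romero and M. S\'anchez, Proc. Amer. Math. Soc. {\bf 123}, 2831 (1995).
\bibitem{Mino} Y. Mino, Phys. Rev. D {\bf 67}, 084027 (2003).
\bibitem{CGL} S. K. Chakrabarti, R. Geroch and C. Liang, J. Math. Phys. {\bf 24}, 597 (1983).
\bibitem{Bos} B. Bosshard, Commun. Math. Phys. {\bf 46}, 263 (1976).
\bibitem{Joh} R. A. Johnson, J. Math. Phys. {\bf 18}, 898 (1977).
\end{thebibliography}

\end{document}
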